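\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cy}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\smallskip\underline{\textit{#1}}\ }

\begin{document}

\title{An elementary approach to the linearized\\ two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
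We give a short proof of the theorem of Ferrari, Giovagnoli and Jesus on the parabolic transmission problem obtained by linearizing the two-phase Stefan problem: continuous boundary data determine a unique classical solution, and this solution obeys estimates that are uniform in the small parameter of the problem. All derivative estimates come from one Bernstein-type lemma, whose cut-off function has a corner along the interface. The solution is built by Galerkin's method. No Harnack inequality, viscosity theory or Schauder theory is used, and the expansion at the interface is obtained with exponent $\alpha=1$.

\section{Introduction}

The subject of this paper is the transmission problem
\begin{equation}\label{eq:main}
\begin{cases}
\lambda\p_t u-\tr(A^\pm(t)D^2u)=0 & \text{in }\Cy_1^\pm:=\Cy_1\cap\{\pm x_n>0\},\\
\p_t u=-\hat\gamma(t)\cdot\nabla'u+\gamma^+(t)\p_nu^+-\gamma^-(t)\p_nu^- & \text{on }\Cy_1':=\Cy_1\cap\{x_n=0\},
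\end{cases}
\end{equation}
posed in $\Cy_1=(-1,1)^n\times(-1,0]$. We write $u^\pm$ for the restrictions of $u$ to the two sides of the interface $\{x_n=0\}$, and $\nabla'$ for the gradient in $x'=(x_1,\dots,x_{n-1})$.

Ferrari, Giovagnoli and Jesus \cite{FGJ} arrived at \eqref{eq:main} by straightening a flat free boundary of the two-phase Stefan problem and linearizing. The parameter $\lambda$ is the size of the neighborhood under study, so estimates are useful only if they survive as $\lambda\to0$. The one-phase analogue was treated by De Silva, Forcillo and Savin \cite{DFS}; see also \cite{FFGJ}. Interface conditions containing a time derivative had been studied earlier in weighted H\"older spaces by Bizhanova \cite{Biz94}, also with a small parameter in the interface condition \cite{Biz09}.

We work under the hypotheses of \cite{FGJ}. Fix $K\ge1$ and $\lambda_0>0$, and let $0<\lambda\le\lambda_0$. The symmetric matrices $A^\pm$, the vector $\hat\gamma\in\R^{n-1}$ and the scalars $\gamma^\pm$ are Lipschitz functions of $t\in[-1,0]$, and
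\begin{equation}\label{eq:hyp}
\begin{gathered}
K^{-1}I\le A^\pm\le KI,\qquad K^{-1}\le\gamma^\pm\le K,\qquad |\hat\gamma|\le K,\\
\lambda|\p_tA^\pm|\le K,\qquad \lambda|\p_t\gamma^\pm|\le1,\qquad \lambda|\p_t\hat\gamma|\le1 .
\end{gathered}
\end{equation}
Constants that depend only on $n$, $K$ and $\lambda_0$ are called universal. Our aim is a simple proof of the main theorem of \cite{FGJ}, in the following form.

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and let $g\in C(\p_p\Cy_1)$ with $|g|\le1$. Problem \eqref{eq:main} has exactly one classical solution $u\in C(\overline{\Cy_1})$ with $u=g$ on $\p_p\Cy_1$. For a universal constant $C$,
\begin{equation}\label{eq:C11}
|\nabla u|+|D^2u|\le C\qquad\text{in }\Cy_{1/2}^\pm .
\end{equation}
There are also functions $\ell_{a^\pm,b}(x,t)=a^\pm(t)\cdot x+b(t)$, with $a^\pm(t)=(\hat a,a_n^\pm(t))$, such that
\begin{equation}\label{eq:expansion}
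\|u-\ell_{a^\pm,b}\|_{L^\infty(\Cy_r^\pm)}\le Cr^2\qquad\text{for all }r\le1/2,
\end{equation}
and whose coefficients satisfy $|\hat a|\le C$, $|\p_ta_n^\pm|\le C\lambda^{-1}$ and
\begin{equation}\label{eq:ode}
\p_tb=-\hat\gamma\cdot\hat a+\gamma^+a_n^+-\gamma^-a_n^- .
\end{equation}
\end{Theorem}

In \cite[Theorem 1.1]{FGJ} the error in \eqref{eq:expansion} is $Cr^{1+\alpha}$ and the bound for $\p_ta_n^\pm$ is $Cr^{\alpha-1}\lambda^{-1}$, for some universal $\alpha>0$, and $\ell_{a^\pm,b}$ may depend on $r$. Theorem \ref{thm:main} is that statement with $\alpha=1$ and with one pair of functions for all $r$.

The proof in \cite{FGJ}, the only earlier one known to us, passes through a two-phase Harnack inequality, H\"older estimates in a metric adapted to $\lambda$, a comparison principle for viscosity solutions, Perron's method, and a Schauder theory for a one-dimensional problem. We need none of these. Our key tool is an a priori estimate that is proved by looking at points of maximum.

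\begin{Theorem}\label{thm:apriori}
Let the coefficients be smooth and satisfy \eqref{eq:hyp}, and let $0<r<R<1$. If $u$ is a continuous, piecewise smooth solution of \eqref{eq:main} in $\Cy_R$, then
\begin{equation}\label{eq:apriori}
\sup_{\Cy_r^\pm}\big(|\nabla u|+|D^2u|+|D^3u|+\lambda|\p_t\nabla u|\big)+\sup_{\Cy_r'}|\p_t\nabla'u|\le C\|u\|_{L^\infty(\Cy_R)},
\end{equation}
where $C$ depends only on $n,K,\lambda_0,r,R$.
\end{Theorem}

We apply Bernstein's method to $\eta^2w^2+Nv^2$, where $v$ and $w$ are consecutive derivatives of $u$. The cut-off $\eta$ is made to increase steeply as one leaves the interface on either side, which prevents a large maximum from sitting on the interface. This handles the tangential derivatives, because they solve \eqref{eq:main} again. It also handles $\p_nu^\pm$ and $\lambda\p_t\p_nu^\pm$, because the equation itself, read on the interface, is a Robin-type condition for them. For existence, we observe that the transmission condition is the natural interface condition of a nonsymmetric divergence form equation.

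Several ingredients are borrowed. Bernstein's method, and its iteration to reach second derivatives, are classical; see \cite{CDV} for an account and \cite{Lie18} for oblique derivative problems. Kriventsov and Weiss \cite[Lemma 3.3]{KW} use the method for a gradient bound in the Stefan problem itself. Estimating tangential derivatives first, and correcting $b$ so that \eqref{eq:ode} holds, follow \cite{DFS,FGJ}. Weak formulations with a surface term in the $L^2$ product are standard for dynamic conditions \cite{EMR,KL}, as is the use of an antisymmetric matrix to encode an oblique derivative. Our barrier at the edge of the interface is a variant of the one that \cite{FGJ} takes from Erneta \cite{Ern}, which goes back to Miller \cite{Mil} and Lieberman \cite{Lie86}.

Apart from calculus, we use only linear ODEs, Gronwall's lemma, standard compactness theorems and the basic properties of Sobolev spaces \cite[Chapter 5]{Eva}. We do not reprove the Harnack inequality \cite[Theorem 1.2]{FGJ}. It concerns a larger class of functions and has its own role in the nonlinear problem.

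\smallskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:prelim} fixes notation and proves uniqueness. Theorem \ref{thm:apriori} is proved in Section \ref{sec:bernstein}, and the solution is constructed in Section \ref{sec:existence}. Section \ref{sec:proof} concludes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $Q_r=(-r,r)^n$ and $\Cy_r=Q_r\times(-r,0]$, with parabolic boundary $\p_p\Cy_r=\overline{\Cy_r}\setminus\Cy_r$. The superscript $\pm$ on these sets means intersection with $\{\pm x_n>0\}$, and a prime means intersection with $\{x_n=0\}$. The symbols $\nabla$ and $D^k$ refer to $x$ only, and $s_+=\max\{s,0\}$. A function $v$ is \emph{piecewise smooth} in $\Cy_R$ if its restrictions to $\Cy_R^\pm$ extend to functions $v^\pm\in C^\infty(\overline{\Cy_R^\pm})$. It may jump across the interface. We omit the sign $\pm$ in formulas that hold on each side.

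Problem \eqref{eq:main} reads $Lu=0$, $Tu=0$, where
\[
Lu:=\lambda\p_tu-\tr(AD^2u),\qquad Tu:=\p_tu+\hat\gamma\cdot\nabla'u-\gamma^+\p_nu^++\gamma^-\p_nu^- .
\]
The operator $T$ acts on functions that are continuous across the interface, and it obeys the product rule. On each side we set $\mu:=(2A_{1n},\dots,2A_{n-1,n},A_{nn})$. Then $|\mu|\le2K$, $\mu_n\ge K^{-1}$, and the equation $Lu=0$ can be written as
\begin{equation}\label{eq:robin}
\mu\cdot\nabla\p_nu=\lambda\p_tu-\sum_{i,j<n}A_{ij}\p_{ij}u .
\end{equation}

\subsection{Classical solutions}

\begin{Definition}
A function $u\in C(\Cy_1)$ is a \emph{classical solution} if $\p_tu$, $\nabla u$, $D^2u$ are continuous in $\Cy_1^\pm$, the derivatives $\p_tu$, $\nabla u$ extend continuously to $\Cy_1'$ from each side, and \eqref{eq:main} holds pointwise.
\end{Definition}

The solution we construct has $D^2u$ continuous up to the interface from each side as well.

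Suppose that $\Phi^\pm$ attains its maximum over $\overline{\Cy_R^\pm}$ at a point $X\notin\p_p\Cy_R$, and has the above regularity near $X$. If $X\in\Cy_R^\pm$, then $L\Phi(X)\ge0$. If $X\in\Cy_R'$, then
\begin{equation}\label{eq:max}
\p_t\Phi^\pm\ge0,\qquad\nabla'\Phi^\pm=0,\qquad\pm\p_n\Phi^\pm\le0\qquad\text{at }X.
\end{equation}
In particular, $T\Phi\ge0$ at a maximum on $\Cy_R'$ of a function $\Phi$ that is continuous across the interface.

\begin{Lemma}[Maximum principle]\label{lem:mp}
A classical solution $u\in C(\overline{\Cy_1})$ satisfies $|u|\le\max_{\p_p\Cy_1}|u|$. In particular, it is determined by its values on $\p_p\Cy_1$.
\end{Lemma}

\begin{proof}
For $\eps>0$, the function $\Phi=\pm u-\eps t$ has $L\Phi<0$ and $T\Phi<0$, so its maximum lies on $\p_p\Cy_1$. Let $\eps\to0$. Uniqueness follows by linearity.
\end{proof}

\section{Proof of Theorem \ref{thm:apriori}: derivative estimates}\label{sec:bernstein}

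Theorem \ref{thm:apriori} is obtained by applying the next lemma to four pairs $(v,w)$.

\begin{Lemma}\label{lem:bernstein}
Let $0<r<R<1$ and $H\ge1$. Let $v,w$ be piecewise smooth in $\Cy_R$, with
\begin{equation}\label{eq:bulk}
Lv=0,\qquad|v|\le H,\qquad|w|+|Lw|\le H(1+|\nabla v|)\qquad\text{in }\Cy_R^\pm .
\end{equation}
Assume that one of the following conditions holds on all of $\Cy_R'$:
\begin{itemize}
\item[\rm(a)] $v$ and $w$ are continuous across the interface, and $Tv=Tw=0$;
\item[\rm(b)] $|\mu^\pm\cdot\nabla v^\pm|+|\mu^\pm\cdot\nabla w^\pm|\le H(1+|w^+|+|w^-|)$;
\item[\rm(c)] $|w^\pm|\le H$.
\end{itemize}
Then $|w|\le C$ in $\Cy_r^\pm$, where $C$ depends only on $n,K,\lambda_0,H,r,R$.
\end{Lemma}

\begin{proof}
All constants in this proof have the dependence just stated. Take a smooth function $\zeta$ with $0\le\zeta\le2$, equal to $2$ in $\Cy_r$ and to $0$ on $\p_p\Cy_R$, and put
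\[
\eta:=\zeta-e^{-M|x_n|}.
\]
Then $\eta\le2$ everywhere, $\eta\ge1$ in $\Cy_r$, and $\eta<0$ on $\p_p\Cy_R$. On the interface $\p_n\eta^\pm=\p_n\zeta\pm M$, whereas $\p_t\eta$ and $\nabla'\eta$ do not depend on $M$. Since $\gamma^\pm,\mu_n^\pm\ge K^{-1}$, we can fix $M$ so large that
\begin{equation}\label{eq:cutoff}
T\eta<0,\qquad\pm\mu^\pm\cdot\nabla\eta^\pm\ge5H\qquad\text{on }\Cy_R' .
\end{equation}
On each side, completing a square in $\nabla w$ and using \eqref{eq:bulk} gives
\begin{align*}
L(\eta^2w^2)&=w^2L(\eta^2)+2\eta^2wLw-2\eta^2A\nabla w\cdot\nabla w-8\eta w\,A\nabla\eta\cdot\nabla w\\
&\le w^2\big(L(\eta^2)+8A\nabla\eta\cdot\nabla\eta\big)+2\eta^2wLw\;\le\;C_1(1+|\nabla v|^2).
\end{align*}
Also $L(v^2)=-2A\nabla v\cdot\nabla v\le-2K^{-1}|\nabla v|^2$. With $N:=KC_1$, the function
\[
\Phi:=(\eta_+)^2w^2+Nv^2
\]
therefore satisfies
\begin{equation}\label{eq:LPhi}
L\Phi\le C_1(1-|\nabla v|^2)\qquad\text{in }\Cy_R^\pm\cap\{\eta>0\}.
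\end{equation}

Suppose that $\max\Phi^+\ge\max\Phi^-$; in the opposite case one argues in the same way with $-\mu^-$ in place of $\mu^+$. Let $X\in\overline{\Cy_R^+}$ be a maximum point of $\Phi^+$, and let $p$ be the value of $\eta_+|w^+|$ at $X$. In $\Cy_r^\pm$ we have $w^2\le\Phi\le p^2+NH^2$, so it is enough to bound $p$. We may assume $p>0$. Then $\eta(X)>0$, and so $X\notin\p_p\Cy_R$.

If $X\in\Cy_R^+$, then $L\Phi(X)\ge0$. By \eqref{eq:LPhi} we get $|\nabla v(X)|\le1$, and \eqref{eq:bulk} gives $p\le4H$.

Now let $X\in\Cy_R'$, and evaluate everything at $X$. In case (a), $T\Phi=2\eta w^2\,T\eta<0$, which is impossible at a maximum. In case (c), $p\le2H$. In case (b), the inequality $\Phi^-\le\Phi^+$ gives $\eta^2|w^-|^2\le p^2+NH^2$, whence
\[
\eta\,|\mu^+\cdot\nabla v^+|+\eta\,|\mu^+\cdot\nabla w^+|\le H(2p+C).
\]
Combining this with \eqref{eq:max} and \eqref{eq:cutoff}, we find on the side $x_n\ge0$ that
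\begin{align*}
0\ge\frac\eta2\,\mu\cdot\nabla\Phi&=p^2\,\mu\cdot\nabla\eta+\eta^2w\,(\eta\,\mu\cdot\nabla w)+Nv\,(\eta\,\mu\cdot\nabla v)\\
&\ge5Hp^2-(2p+NH)\,H(2p+C)\;\ge\;Hp^2-C(p+1).
\end{align*}
Thus $p\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
We may assume $|u|\le1$. Lemma \ref{lem:bernstein} will be used finitely many times, and each time we pass to a slightly smaller cylinder containing $\Cy_r$. We write $O(1)$ for a quantity that is bounded in the current cylinder by a constant as in the statement. The coefficients do not depend on $x$. Hence every spatial derivative of $u$ is annihilated by $L$, and every derivative in $x'$ is again a continuous, piecewise smooth solution of \eqref{eq:main}.

\step{Step 1: tangential derivatives.}
For $i<n$, the pair $(v,w)=(u,\p_iu)$ satisfies \eqref{eq:bulk} and (a). Thus $\nabla'u=O(1)$. By iteration, the derivatives of $u$ in $x'$ of any fixed order are $O(1)$. Consequently, \emph{each bound proved below for $u$ also holds for these derivatives}.

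\step{Step 2: the gradient.}
The pair $(v,w)=(u,\p_nu)$ satisfies \eqref{eq:bulk}. On the interface, Step 1 and the condition $Tu=0$ give
\[
|\nabla u^\pm|+|\p_tu|\le C(1+|w^+|+|w^-|),
\]
while \eqref{eq:robin} gives $\mu^\pm\cdot\nabla w^\pm=\lambda\p_tu+O(1)$. So (b) holds, and $\nabla u=O(1)$. It follows that $\nabla\nabla'u=O(1)$, and that $\p_tu$ and $\p_t\nabla'u$ are $O(1)$ on the interface.

\step{Step 3: the Hessian.}
The pair $(v,w)=(\p_nu,\p_{nn}u)$ satisfies \eqref{eq:bulk}. By \eqref{eq:robin} and Step 2, $A_{nn}w=\lambda\p_tu+O(1)$, which is bounded on the interface. So (c) holds. Therefore $D^2u=O(1)$, and $\lambda\p_tu=O(1)$ by the equation. The same bounds hold for the tangential derivatives of $u$. In particular, $\p_{nnn}u$ is the only entry of $D^3u$ that remains to be bounded.

\step{Step 4: third derivatives.}
Take $(v,w)=(\p_{nn}u,\lambda\p_t\p_nu)$. From $L\p_nu=0$ and its time derivative,
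\[
w=\tr(AD^2\p_nu)=A_{nn}\p_nv+O(1),\qquad Lw=\tr\big((\lambda\p_tA)\,D^2\p_nu\big).
\]
By \eqref{eq:hyp} and Step 3, these identities imply \eqref{eq:bulk}, and also $|\nabla v|\le C(1+|w|)$. Next, apply $\lambda\p_t$ to \eqref{eq:robin} and to $Tu=0$. The terms in which $\lambda\p_t$ falls on a coefficient are $O(1)$ by \eqref{eq:hyp}. So are $\lambda\p_t\p_iu$ and $\lambda\p_t\p_{ij}u$ for $i,j<n$, by Step 3. What is left on the interface is
\[
\mu^\pm\cdot\nabla w^\pm=\lambda^2\p_{tt}u+O(1),\qquad\lambda\p_{tt}u=\gamma^+w^+-\gamma^-w^-+O(1).
\]
So (b) holds. Hence $w$ and $\p_{nnn}u$ are $O(1)$, and \eqref{eq:apriori} is proved.
\end{proof}

\section{Existence of classical solutions}\label{sec:existence}

This section proves the following statement.

\begin{Theorem}[Existence]\label{thm:existence}
Assume \eqref{eq:hyp} and let $g\in C(\p_p\Cy_1)$. There is a classical solution $u\in C(\overline{\Cy_1})$ with $u=g$ on $\p_p\Cy_1$. It satisfies \eqref{eq:apriori} for all $0<r<R<1$, where the bounds on $D^3u$, $\p_t\nabla u$ and $\p_t\nabla'u$ are read as Lipschitz bounds for $D^2u$ in $x$ and for $\nabla u$, $\nabla'u$ in $t$.
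\end{Theorem}

We first put the problem in divergence form. Let $m^\pm:=\gamma^\pm/A_{nn}^\pm$. Add to $m^\pm A^\pm$ an antisymmetric matrix, supported in the last row and column, in such a way that the sum $B^\pm(t)$ has last row
\[
(-\hat\gamma,\gamma^+)\quad\text{for }B^+,\qquad\qquad(0,\gamma^-)\quad\text{for }B^- .
\]
The antisymmetric part affects neither the equation nor ellipticity: on each side,
\[
\dv(B\nabla v)=m\tr(AD^2v),\qquad B\xi\cdot\xi=mA\xi\cdot\xi\ge K^{-3}|\xi|^2 .
\]
Using traces on $Q_1'$, define
\[
\langle v,\varphi\rangle_t:=\lambda\int_{Q_1}m\,v\varphi\,dx+\int_{Q_1'}v\varphi\,dx',\qquad
\E_t(v,\varphi):=\langle\p_tv,\varphi\rangle_t+\int_{Q_1}B\nabla v\cdot\nabla\varphi\,dx .
\]
Let $\varphi\in C_c^\infty(Q_1)$, and let $v$ be continuous and piecewise smooth near the support of $\varphi$. Integration by parts in $Q_1^+$ and $Q_1^-$ gives
\begin{equation}\label{eq:green}
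\E_t(v,\varphi)=\int_{Q_1}m\,(Lv)\,\varphi\,dx+\int_{Q_1'}(Tv)\,\varphi\,dx' .
\end{equation}

In the next two lemmas the coefficients are smooth, $g\in C^\infty(\R^{n+1})$, and $\chi:[-1,0]\to[0,1]$ is a smooth function vanishing near $-1$. The factor $\chi$ removes the need for compatibility conditions at the initial time.

\begin{Lemma}\label{lem:galerkin}
Let $V=H_0^1(Q_1)$. There is $z\in C^\infty([-1,0];V)$ with $z(-1)=0$ and
\begin{equation}\label{eq:weak}
\E_t(z,\varphi)=-\chi(t)\,\E_t(g,\varphi)\qquad\text{for all }\varphi\in V,\ t\in[-1,0].
\end{equation}
\end{Lemma}

\begin{proof}
Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces whose union is dense in $V$. With $V_j$ in place of $V$, \eqref{eq:weak} is a linear system of ODEs with smooth coefficients, because $\langle\cdot,\cdot\rangle_t$ is positive definite. Its solution $z_j$ with $z_j(-1)=0$ is smooth and vanishes near $t=-1$. Differentiate the system $l\ge0$ times in $t$, and test with $y=\p_t^lz_j$. The ellipticity of $B$ and the inequalities of Poincar\'e and Young give
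\[
\frac d{dt}\langle y,y\rangle_t+c\,\|y\|_V^2\le C\langle y,y\rangle_t+C\Big(1+\sum_{i<l}\|\p_t^iz_j\|_V^2\Big),
\]
with $c,C>0$ independent of $j$. By Gronwall's lemma and induction on $l$, the sequence $z_j$ is bounded in $H^l((-1,0);V)$ for every $l$. A subsequence converges weakly in all these spaces, and its limit has the required properties.
\end{proof}

\begin{Lemma}\label{lem:barriers}
The function $z$ satisfies $|z|\le C_g(1+t)$ a.e. Moreover, each $x^0\in\p Q_1$ has a neighborhood $U$ and a continuous function $W$ on $U\cap\overline{Q_1}$ such that $W(x^0)=0$ and $|z(x,t)|\le W(x)$ a.e. in $(U\cap Q_1)\times(-1,0)$. Here $C_g$, $U$ and $W$ depend only on $n,K,\lambda,g,x^0$.
\end{Lemma}

\begin{proof}
Let $\Lambda$ bound $|Lg|$ and $|Tg|$; it can be chosen in terms of $n,K,\lambda,g$. Let $\Omega$ be $Q_1$, $Q_1^+$ or $Q_1^-$. Suppose that $W\in C^1([-1,0];H^1(\Omega))$ is nonnegative, continuous, and piecewise smooth away from $\p\Omega$. Suppose also that $W\ge|z|$ on $\p\Omega$ in the sense of traces, that $LW\ge\Lambda$, and that $TW\ge\Lambda$ if $\Omega=Q_1$. We claim that $|z|\le W$ in $\Omega$.

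Indeed, let $y=\pm z-W$. By \eqref{eq:green} and \eqref{eq:weak}, $\E_t(y,\varphi)\le0$ for $0\le\varphi\in C_c^\infty(\Omega)$, and by density for $0\le\varphi\in H_0^1(\Omega)$. The choice $\varphi=y_+$, extended by zero outside $\Omega$, gives $\frac d{dt}\langle\varphi,\varphi\rangle_t\le C\langle\varphi,\varphi\rangle_t$. Since $\varphi=0$ at $t=-1$, Gronwall's lemma proves the claim.

We apply the claim to large multiples of three functions. The first is $1+t$, for which $L(1+t)=\lambda$ and $T(1+t)=1$. It yields $|z|\le C_g(1+t)$. Now let $x^0\in\p Q_1$, and choose $i$ with $|x_i^0|=1$.

\step{Case 1: $x_n^0\ne0$.}
In the half cube whose boundary contains $x^0$, take
\[
W=|x-x^0|^2+2nK^2(1-x_i^2).
\]
Then $LW\ge-2nK+4nK>0$. On $\{x_n=0\}$ we have $W\ge|x_n^0|^2>0$, so a multiple of $W$ dominates the bounded function $|z|$ there.

\step{Case 2: $x_n^0=0$.}
Here $i<n$, and we take $\Omega=Q_1$. Write $1-x_i^0x_i=\rho\cos\theta$ and $|x_n|=\rho\sin\theta$ with $0\le\theta\le\pi/2$, and set
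\[
\psi=\log\rho-e^{J\theta},\qquad J=2K^2 .
\]
On each side, the gradients of $\log\rho$ and $\theta$ have length $\rho^{-1}$, and the nonzero eigenvalues of their Hessians are $\pm\rho^{-2}$. On the interface $\p_n\psi^\pm=\mp J\rho^{-1}$ and $|\nabla'\psi|=\rho^{-1}$. Hence
\[
L\psi\ge\big(-K+e^{J\theta}(J^2K^{-1}-JK)\big)\rho^{-2}\ge\rho^{-2},\qquad T\psi\ge(2JK^{-1}-K)\rho^{-1}\ge\rho^{-1}.
\]
Let $W=e^{\beta\psi}$, which is comparable to $\rho^\beta$. Since $|\nabla\psi|\le C\rho^{-1}$, for a small universal $\beta\in(0,1)$ we get
\[
LW=\beta W(L\psi-\beta A\nabla\psi\cdot\nabla\psi)\ge\tfrac12\beta W\rho^{-2},\qquad TW=\beta W\,T\psi\ge\beta W\rho^{-1}.
\]
Both right-hand sides are bounded below by a positive constant in $Q_1$. Finally $W(x^0)=0$, and $W\in H^1(Q_1)$ because $|\nabla W|\le C\rho^{\beta-1}$ and $\rho$ is a radius in two variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
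In the first two steps we assume $g\in C^\infty(\R^{n+1})$.

\step{Step 1: piecewise smooth approximations.}
Extend the coefficients by constants outside $[-1,0]$ and mollify them at scale $1/k$. The new coefficients satisfy \eqref{eq:hyp} and converge uniformly to the given ones. Let $z^k$ be given by Lemma \ref{lem:galerkin} for these coefficients and for a function $\chi$ equal to $1$ on $[-1+1/k,0]$. Let $u^k$ be the mollification of $g+z^k$ at scale $1/k$ in the variables $x'$ alone.

Fix $R<1-1/k$. The coefficients do not depend on $x'$, so \eqref{eq:weak} gives $\E_t(u^k,\varphi)=0$ for $\varphi\in C_c^\infty(Q_R)$ and $t\ge-R$. Thus \eqref{eq:robin} holds for $u^k$ in $\Cy_R^\pm$ in the sense of distributions. All derivatives of $u^k$ in $(x',t)$ belong to $H^1(\Cy_R)$. Solving \eqref{eq:robin} for $\p_{nn}u^k$ and arguing by induction on the number of $x_n$-derivatives, we see that all derivatives of $u^k$ belong to $L^2(\Cy_R^\pm)$. By Sobolev embedding, $u^k$ is piecewise smooth in $\Cy_R$. It is continuous because it lies in $H^1(\Cy_R)$, and then \eqref{eq:green} gives $Tu^k=0$. So Theorem \ref{thm:apriori} applies to $u^k$.

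\step{Step 2: the limit.}
By Lemma \ref{lem:barriers} the functions $u^k$ are uniformly bounded. By \eqref{eq:apriori} and the equation, $u^k$ and $\nabla u^k$ are uniformly Lipschitz in $(x,t)$ on $\Cy_r^\pm$, for each $r<1$ and large $k$. Along a subsequence they converge uniformly on each of these sets. Then $D^2u^k$ converges uniformly too, by the bound on $D^3u^k$ and the elementary inequality
\[
\|\nabla f\|_{L^\infty(Q_r^\pm)}\le C\big(\delta^{-1}\|f\|_{L^\infty(Q_r^\pm)}+\delta\|D^2f\|_{L^\infty(Q_r^\pm)}\big),\qquad0<\delta<r/2,
\]
applied to $f=\nabla(u^k-u^j)$ at each fixed time. By the equation, so does $\p_tu^k$. The limit $u$ is therefore a classical solution, and it inherits \eqref{eq:apriori}. The bounds of Lemma \ref{lem:barriers} do not depend on $k$, so they pass to $u-g$. Hence $u$ extends continuously to $\overline{\Cy_1}$, with $u=g$ on $\p_p\Cy_1$.

\step{Step 3: continuous data.}
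Choose polynomials $g_k\to g$ uniformly on $\p_p\Cy_1$, and let $u_k$ be the corresponding solutions. By uniqueness, $u_k-u_j$ is the solution built above for $g_k-g_j$. Lemma \ref{lem:mp} shows that $u_k$ is a Cauchy sequence in $C(\overline{\Cy_1})$. By \eqref{eq:apriori} and the equation, $\nabla u_k$, $D^2u_k$ and $\p_tu_k$ are uniformly Cauchy on each $\Cy_r^\pm$, $r<1$. The limit is the required solution.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:existence} provides a solution $u$. By Lemma \ref{lem:mp} it is unique and $|u|\le1$. Estimate \eqref{eq:apriori} with $r=1/2$ and $R=3/4$ contains \eqref{eq:C11}. Define
\[
\hat a:=\nabla'u(0,0),\qquad a_n^\pm(t):=\p_nu^\pm(0,t),
\]
and let $b$ solve \eqref{eq:ode} with $b(0)=u(0,0)$. For $t\in[-1/2,0]$, estimate \eqref{eq:apriori} gives
\[
|\hat a|\le C,\qquad|\p_ta_n^\pm|\le C\lambda^{-1},\qquad|\nabla'u(0,t)-\hat a|\le C|t| .
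\]
Subtracting \eqref{eq:ode} from the transmission condition at $(0,t)$, we get
\[
|\p_tu(0,t)-\p_tb(t)|=|\hat\gamma(t)\cdot(\nabla'u(0,t)-\hat a)|\le C|t|,
\]
so $|u(0,t)-b(t)|\le Ct^2$. For $(x,t)\in\Cy_r^\pm$ with $r\le1/2$, Taylor's formula in $x$ and \eqref{eq:C11} now yield
\begin{align*}
|u-\ell_{a^\pm,b}|(x,t)&\le|u(x,t)-u(0,t)-\nabla u^\pm(0,t)\cdot x|+|\nabla'u(0,t)-\hat a|\,|x'|+|u(0,t)-b(t)|\\
&\le C\big(|x|^2+|t|\,|x|+t^2\big)\le Cr^2 .\qedhere
\end{align*}
\end{proof}

\begin{Remark}
Like the coefficients, the functions $a_n^\pm$ are Lipschitz, and the bound on $\p_ta_n^\pm$ holds almost everywhere. If smooth ones are wanted for a given $r$, extend $a_n^\pm$ by constants outside $[-1/2,0]$, mollify at scale $\lambda r$, and define $b$ by \eqref{eq:ode} again. This preserves the bound on $\p_ta_n^\pm$ and changes $a_n^\pm$ by at most $Cr$. Hence it changes $\ell_{a^\pm,b}$ by at most $Cr^2$ in $\Cy_r^\pm$.
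\end{Remark}

\begin{Remark}
The theorem also covers every viscosity solution $v\in C(\overline{\Cy_1})$ in the sense of \cite[Definition 3.1]{FGJ}. Let $u$ be the classical solution with the same boundary values. If $v-u-\eps t$ attained its maximum in $\Cy_1$, then $u+\eps t$ plus a constant would be an admissible test function touching $v$ from above. This is impossible, since $L(u+\eps t)>0$ and $T(u+\eps t)>0$. Letting $\eps\to0$ gives $v\le u$, and by symmetry $v=u$.
\end{Remark}

\end{document}
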